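\documentclass[11pt,oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\catC}{\mathbb{C}}
\newcommand{\catD}{\mathbb{D}}
\newcommand{\catE}{\mathbb{E}}
\newcommand{\catT}{\mathbb{T}}
\newcommand{\Em}{\mathcal{M}}
\newcommand{\Rmaps}{R\text{-}\mathbf{Map}}
\newcommand{\Lmaps}{L\text{-}\mathbf{Map}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\spl}{\mathsf{sp}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\fl}{\mathsf{fill}}
\newcommand{\co}{\colon}

\begin{document}

\title[Models of type theory via diagram categories]{Models of Martin-L\"of type theory \\ via diagram categories}
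\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gambino and Larrea proved that a type-theoretic algebraic weak factorisation system determines a model of Martin-L\"of type theory with $\Sigma$-, $\Pi$- and $\Id$-types. We give a short, self-contained proof of this theorem. The classical arguments for an ordinary weak factorisation system are run in a category of diagrams indexed by all the inputs of a type-theoretic rule, and their output is then coherent by construction. We also prove directly that uniform fibrations and normal uniform fibrations provide examples, correcting the choice of path objects in the first case.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent{\bf Context and motivation.}
A weak factorisation system (wfs for short) suggests an interpretation of Martin-L\"of type theory in which types are right maps. Three short arguments support it. Right maps compose, which gives $\Sigma$-types. If pullback along a right map preserves left maps, then pushforward along it preserves right maps, which gives $\Pi$-types. Left maps lift against right maps, which gives the eliminator for $\Id$-types~\cite{AW}. However, these arguments involve choices, and nothing forces the choices to respect substitution.

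Van den Berg and Garner~\cite{BG} dealt with this problem for $\Id$-types by making lifting structure part of the data of a type. Gambino and Larrea~\cite{GL} treated all three type formers. They introduced type-theoretic algebraic weak factorisation systems (awfs's for short) and obtained a model from each of them by the right adjoint splitting of~\cite{Giraud,Hofmann,Warren}.

Their proof redoes each of the three arguments with structure attached, and then checks that substitution preserves the structure. For $\Sigma$-types, it uses the vertical composition of structured maps and its compatibility with squares. For $\Pi$-types, it uses the theory of Gambino and Sattler~\cite{GS}, which relates orthogonality of categories of arrows to slicing and adjunctions, and lifts the Beck--Chevalley isomorphism to structured maps. For $\Id$-types, it compares the fillers of several lifting problems and then translates between two formulations of the rules. Van Woerkom and van den Berg~\cite{WB} have since developed a counterpart for the algebras of the monad of an awfs, using double categories.

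Our purpose is to show that, for the theorem of~\cite{GL}, the three classical arguments suffice as they stand. An awfs on $\catC$ induces an ordinary wfs on each diagram category $\catC^{\catD}$. Take $\catD$ to be the category of all inputs of a rule. A \emph{single} arrow of $\catC^{\catD}$ is then a choice of output for every input, already compatible with substitution. Thus coherence in $\catC$ follows from mere existence in $\catC^{\catD}$, and none of the steps listed in the previous paragraph is needed.

The wfs on $\catC^{\catD}$ is well known; see~\cite[Section~4]{Riehl} and~\cite{SwanId}. So is the general idea of obtaining coherence from one universal instance, which underlies the local universes of~\cite{LW} and Swan's universal lifting problems~\cite{SwanLift}. Our contribution is to apply the two together to the category of inputs of a rule.

\smallskip

\noindent{\bf Main results.}
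Our first result, Theorem~\ref{thm:main}, is the model construction of~\cite[Theorems~3.11 and~3.12]{GL}, with the same hypotheses and conclusions: the comprehension category of a type-theoretic awfs has pseudo-stable $\Sigma$-, $\Pi$- and $\Id$-types, and its right adjoint splitting has strictly stable ones. The proof uses no outside result beyond the Yoneda lemma and the pasting of pullbacks.

Our second result, Theorem~\ref{thm:examples}, covers the other main contribution of that paper~\cite[Theorems~5.10 and~7.10]{GL}: in a suitable topos, under the hypotheses given there, the awfs's of uniform and of normal uniform fibrations are type-theoretic. We write down the required fillers, and the same formulas serve in both cases. This replaces the auxiliary awfs of trivial fibrations, the categories of strong homotopy equivalences, the Frobenius theorem of~\cite{GS} and its adaptation to the normal case.

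The formulas are adapted from cubical type theory~\cite{CCHM,OP}, and the use of a single connection is related to~\cite{CS}. Other proofs of the Frobenius property, for fibrations defined from a generic point, are given in~\cite{HR} and, in non-algebraic form, in~\cite{Barton}. The identity eliminator in the normal case is the usual one, for which see also~\cite{AH}. In the non-normal case we use Swan's identity types~\cite{SwanId}, in the form given in~\cite[Section~9.1]{CCHM}. The path objects proposed in~\cite{GL} for this case suffice to build a model, but they lack the functoriality that the definition asks for (Remark~\ref{rem:correction}).

\smallskip

\noindent{\bf Outline of the paper.}
Section~\ref{sec:split} recalls stability and the right adjoint splitting. Section~\ref{sec:awfs} describes the wfs on a diagram category, and Section~\ref{sec:models} completes the proof of Theorem~\ref{thm:main}. The remaining sections concern the examples only: Section~\ref{sec:frob} treats the Frobenius structure and Section~\ref{sec:paths} treats path objects.

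\section{Stability and the right adjoint splitting} \label{sec:split}

Let $\catC$ be a category with pullbacks. As in~\cite{GL}, objects given by universal properties are taken to be chosen. A \emph{comprehension category} is a Grothendieck fibration $\catT \to \catC$ with a functor $\chi \co \catT \to \catC^{\to}$ over $\catC$ that sends Cartesian arrows to pullback squares. Objects of $\catT$ are called \emph{types}. For a type $A$ over $\Gamma$ we write $\chi_A \co \Gamma.A \to \Gamma$, and a \emph{section} of $A$ is a section of $\chi_A$. Let $\catT_c \subseteq \catT$ be the subcategory of Cartesian arrows.

Each rule of type theory has an \emph{input}, which is a context $\Gamma$ followed by a list of types and maps. The inputs of a given rule form a category. An arrow consists of a map $\sigma \co \Delta \to \Gamma$ and Cartesian arrows between corresponding types, each lying over the map of contexts induced by the earlier ones, which commute with the maps in the list. Contexts such as $\Gamma.A.A$ involve weakenings, that is, Cartesian arrows over maps like $\chi_A$. We count the choice of these as part of the input. This is harmless, since arrows of inputs extend uniquely to weakenings.

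\begin{definition} \label{def:stable}
A \emph{pseudo-stable choice of $\Sigma$-, $\Pi$- and $\Id$-types} consists of functors over $\catC$, with values in $\catT_c$,
\[
(\Gamma,A,B) \mapsto \Sigma_A B, \qquad (\Gamma,A,B) \mapsto \Pi_A B, \qquad (\Gamma,A,a,b) \mapsto \Id_A(a,b),
\]
where $A$ is over $\Gamma$, $B$ is over $\Gamma.A$ and $a,b$ are sections of $A$, together with the following maps, each natural in its input.
\begin{enumerate}
\item A map $\pair \co \Gamma.A.B \to \Gamma.\Sigma_A B$ over $\Gamma$ and, for each $C$ over $\Gamma.\Sigma_A B$ and each $t$ with $\chi_C \circ t = \pair$, a section $\spl(C,t)$ of $C$ with $\spl(C,t) \circ \pair = t$.
\item A map $\app \co \Gamma.A.\Pi_A B \to \Gamma.A.B$ over $\Gamma.A$ and, for each section $t$ of $B$, a section $\lambda(t)$ of $\Pi_A B$ whose weakening satisfies $\app \circ \lambda(t)[\chi_A] = t$.
\item A map $r \co \Gamma.A \to \Gamma.A.A.\Id_A(x,y)$ over the diagonal and, for each $C$ over the codomain of $r$ and each $t$ with $\chi_C \circ t = r$, a section $j(C,t)$ of $C$ with $j(C,t) \circ r = t$. Here $\Id_A(x,y)$ is formed from the weakening of $A$ to $\Gamma.A.A$ and its two canonical sections $x,y$.
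\end{enumerate}
In a split comprehension category, a choice of such types and maps is \emph{strictly stable} if the types commute with reindexing, as in $(\Sigma_A B)[\sigma] = \Sigma_{A[\sigma]} B[\sigma]$, and the maps are natural with respect to the arrows of the split cleavage.
\end{definition}

These are the notions of~\cite[Definitions~1.1, 1.2, 1.5 and Appendix~A]{GL}, where the naturality squares are displayed one at a time.

A type over $\Gamma$ in the \emph{right adjoint splitting} is a type $A$ over $\Gamma$ with a \emph{local cleavage}: a Cartesian arrow $A[\sigma] \to A$ over each $\sigma \co \Delta \to \Gamma$, equal to the identity when $\sigma = 1_\Gamma$. Arrows and comprehension are inherited from $\catT$. The reindexing of this type along $\sigma$ is $A[\sigma]$, with the local cleavage that sends $\tau$ to the unique arrow $A[\sigma\tau] \to A[\sigma]$ over $\tau$ commuting with the arrows to $A$. By uniqueness, this cleavage is split. The next result goes back to Hofmann~\cite{Hofmann} and Warren~\cite{Warren}.

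\begin{proposition} \label{prop:split}
A pseudo-stable choice of $\Sigma$-, $\Pi$- and $\Id$-types induces a strictly stable one on the right adjoint splitting.
\end{proposition}

\begin{proof}
Let $F$ be any of the three functors. Let $d$ be an input for it in the splitting, and write $|d|$ for the result of forgetting local cleavages. The split cleavage gives arrows $|d[\sigma]| \to |d|$, compatibly with identities and composition. Define $F'(d)$ to be $F|d|$ with the local cleavage $\sigma \mapsto F(|d[\sigma]| \to |d|)$. Since $F$ is a functor, both $F'(d)[\sigma]$ and $F'(d[\sigma])$ are the type $F|d[\sigma]|$ with the local cleavage $\tau \mapsto F(|d[\sigma\tau]| \to |d[\sigma]|)$.

Keep the maps in (1)--(3) unchanged. The cleavage arrows of $F'(d)$ are values of $F$, so the squares required for strict stability are among the given naturality squares.
\end{proof}

\section{Awfs's and diagram categories} \label{sec:awfs}

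A \emph{functorial factorisation} writes each map $f \co X \to Y$ as $X \xrightarrow{Lf} Qf \xrightarrow{Rf} Y$, functorially in $f \in \catC^{\to}$. An \emph{$R$-map} is a map $f$ with a diagonal filler $s$ of the square $(1,Rf) \co Lf \to f$. An \emph{$L$-map} is a map $i$ with a diagonal filler $e$ of the square $(Li,1) \co i \to Ri$. With the squares that commute with these fillers as morphisms, they form categories $\Rmaps$ and $\Lmaps$. Every square $(a,b) \co i \to f$ from an $L$-map to an $R$-map has the \emph{canonical filler}
\begin{equation} \label{equ:filler}
s \circ Q(a,b) \circ e,
\end{equation}
which is natural in $(i,e)$ and $(f,s)$.

In an \emph{awfs}, the copointed endofunctor $L$ is extended to a comonad and the pointed endofunctor $R$ to a monad, subject to a distributive law~\cite{Garner}. We fix an awfs and use just one consequence of this structure: the comultiplication makes $Lf$ an $L$-map and the multiplication makes $Rf$ an $R$-map, functorially in $f$.

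\begin{lemma} \label{lem:cc}
The forgetful functor $\Rmaps \to \catC^{\to}$ is a comprehension category, in which a morphism is Cartesian exactly when its underlying square is a pullback.
\end{lemma}

\begin{proof}
Given an $R$-map $(f,s)$ and a pullback square $(h,k) \co f' \to f$, equip $f'$ with the filler $\langle Rf', s \circ Q(h,k) \rangle$. Composing with the two pullback projections shows that a square from an $R$-map to $f'$ is a morphism if and only if its composite with $(h,k)$ is one. So $(h,k)$ is a Cartesian lift of $k$, and every other one is isomorphic to it. Any filler making $(h,k)$ a morphism must equal the one just defined, which gives the description of the Cartesian arrows.
\end{proof}

For any category $\catD$, an arrow of $\catC^{\catD}$ is the same thing as a functor $\catD \to \catC^{\to}$. We compute pullbacks and factorisations in $\catC^{\catD}$ pointwise.

\begin{definition}
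An arrow of $\catC^{\catD}$ is \emph{left} if it admits a lift to a functor $\catD \to \Lmaps$, and \emph{right} if it admits a lift to a functor $\catD \to \Rmaps$. It is \emph{Cartesian} if its naturality squares are pullbacks.
\end{definition}

\begin{lemma} \label{lem:wfs}
An arrow of $\catC^{\catD}$ is right if and only if it has the right lifting property against all left arrows, and dually.
\end{lemma}

\begin{proof}
By definition, a lift of $f$ to $\Rmaps$ is a filler in $\catC^{\catD}$ of the square $Lf \to f$, and dually for $\Lmaps$. So~\eqref{equ:filler}, read in $\catC^{\catD}$, fills every square from a left arrow to a right arrow. Conversely, $Lf$ is left, so if $f$ has the lifting property then $Lf \to f$ has a filler. The dual statement uses that $Ri$ is right.
\end{proof}

Like any class defined by a right lifting property, the right arrows are closed under composition and pullback. So are the Cartesian arrows, by pasting of pullbacks. Our categories $\catD$ will be large. This causes no difficulty, since the proof above tests $f$ against the single arrow $Lf$.

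A \emph{pushforward} of $g \co Z \to Y$ along $f \co Y \to X$ is a map $V \to X$ with a bijection, natural in $W \in \catC/X$, between maps $W \to V$ over $X$ and maps $W \times_X Y \to Z$ over $Y$.

\begin{lemma} \label{lem:push}
Let $g \co Z \to Y$ and $f \co Y \to X$ be Cartesian arrows of $\catC^{\catD}$, and suppose that each $g_d$ has a pushforward $V_d \to X_d$ along $f_d$. Then these maps form a Cartesian arrow $V \to X$, which is a pushforward of $g$ along $f$ in $\catC^{\catD}$.
\end{lemma}

\begin{proof}
Let $u \co d' \to d$ and $W \in \catC/X_{d'}$. Since $f$ is Cartesian, $W \times_{X_{d'}} Y_{d'} \cong W \times_{X_d} Y_d$. Since $g$ is Cartesian, composition with $Z_u$ is a bijection from the maps of this object into $Z_{d'}$ over $Y_{d'}$ to its maps into $Z_d$ over $Y_d$. By the Yoneda lemma, the transposed bijection is composition with a unique map $V_u \co V_{d'} \to V_d$, which exhibits $V_{d'}$ as the pullback of $V_d$ along $X_u$. Uniqueness makes $V$ a functor.

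Now let $W$ be a diagram over $X$. Composition with $V_u$ transposes to composition with $Z_u$, so a family of maps $W_d \to V_d$ over $X_d$ is natural if and only if its transpose is.
\end{proof}

\section{Models from type-theoretic awfs's} \label{sec:models}

We recall the hypothesis of the theorem from~\cite[Definition~3.10]{GL}.

\begin{definition} \label{def:tt}
An awfs is \emph{type-theoretic} when it has the following property and structure.
\begin{enumerate}
\item \emph{Exponentiability}: the pushforward of $g$ along $f$ exists in $\catC$ whenever $f$ and $g$ underlie $R$-maps.
\item A \emph{functorial Frobenius structure}: a lift of the pullback functor $(f,i) \mapsto f^*i$, defined on pairs with a common codomain, to a functor $\Rmaps \times_{\catC} \Lmaps \to \Lmaps$.
\item A \emph{stable functorial choice of path objects}: a factorisation
\[
X \xrightarrow{r_f} Pf \xrightarrow{\rho_f} X \times_Y X
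\]
of the diagonal, functorial in $f \co X \to Y$ and such that $\rho$ preserves pullback squares, with lifts $r \co \Rmaps \to \Lmaps$ and $\rho \co \Rmaps \to \Rmaps$.
\end{enumerate}
\end{definition}

Fix a type-theoretic awfs, and let $\catT = \Rmaps$. Composing lifts with the functors in (2) and (3) gives two properties of every $\catC^{\catD}$.
\begin{itemize}
\item[(F)] The pullback of a left arrow along a Cartesian right arrow is left.
\item[(P)] If $f$ is a Cartesian right arrow, then so is $\rho_f$, and $r_f$ is left.
\end{itemize}

Now let $\catD$ be the category of inputs of a rule. We regard $\Gamma$, $\Gamma.A$ and so on as objects of $\catC^{\catD}$. By Lemma~\ref{lem:cc}, a functor $\catD \to \catT_c$ is a Cartesian arrow of $\catC^{\catD}$ with a lift to $\Rmaps$. Thus each type $A$ in the input gives a Cartesian right arrow $\chi_A$. Conversely, \emph{to obtain a type former as in Definition~\ref{def:stable}, it suffices to find a Cartesian right arrow into $\Gamma$}. Moreover, \emph{a map natural in the input is just an arrow of $\catC^{\catD}$}.

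\begin{proposition} \label{prop:sigma}
There is a pseudo-stable choice of $\Sigma$-types.
\end{proposition}

\begin{proof}
Let $\catD$ be the category of inputs $(\Gamma,A,B)$. The composite $\chi_A \circ \chi_B$ is a Cartesian right arrow, and it defines $\Sigma_A B$. Put $\pair = 1$ and $\spl(C,t) = t$.
\end{proof}

\begin{proposition} \label{prop:pi}
There is a pseudo-stable choice of $\Pi$-types.
\end{proposition}

\begin{proof}
With the same $\catD$, Lemma~\ref{lem:push} gives a Cartesian pushforward $V \to \Gamma$ of $\chi_B$ along $\chi_A$. A lifting problem as on the left below, with $i$ a left arrow, transposes to one as on the right:
\[
\xymatrix{
K \ar[d]_i \ar[r] & V \ar[d] && K \times_\Gamma \Gamma.A \ar[d]_{i \times 1} \ar[r] & \Gamma.A.B \ar[d]^{\chi_B} \\
K' \ar[r] & \Gamma && K' \times_\Gamma \Gamma.A \ar[r] & \Gamma.A \rlap{.}
}
\]
The arrow $i \times 1$ is the pullback of $i$ along a pullback of $\chi_A$, so it is left by (F). Hence both problems have solutions. By Lemma~\ref{lem:wfs}, $V \to \Gamma$ is right, and it defines $\Pi_A B$.

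Let $\app$ be the transpose of $1_V$. Over the category of inputs $(\Gamma,A,B,t)$, where Lemma~\ref{lem:push} applies equally, let $\lambda(t)$ be the transpose of $t$. The equation $\app \circ \lambda(t)[\chi_A] = t$ says that transposing back returns $t$.
\end{proof}

\begin{proposition} \label{prop:id}
There is a pseudo-stable choice of $\Id$-types.
\end{proposition}

\begin{proof}
Write $f = \chi_A$. Over the category of inputs $(\Gamma,A,a,b)$, the pullback of $\rho_f$ along $\langle a,b \rangle \co \Gamma \to \Gamma.A \times_\Gamma \Gamma.A$ is a Cartesian right arrow by (P). It defines $\Id_A(a,b)$.

Over the category of inputs $(\Gamma,A)$, let $f' \to f$ be the pullback square that weakens $A$ to $\Gamma.A.A$. By construction, $\chi_{\Id_A(x,y)}$ is a pullback of $\rho_{f'}$, which is a pullback of $\rho_f$. The composite map of codomains is the canonical isomorphism $\Gamma.A.A \cong \Gamma.A \times_\Gamma \Gamma.A$. So we have an isomorphism of diagrams $\Gamma.A.A.\Id_A(x,y) \cong Pf$ over it, and we let $r$ correspond to $r_f$.

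Finally, over the category of inputs $(\Gamma,A,C,t)$, we have a square of diagrams
\[
\xymatrix@C=1.6cm{
\Gamma.A \ar[d]_r \ar[r]^-t & \Gamma.A.A.\Id_A(x,y).C \ar[d]^{\chi_C} \\
\Gamma.A.A.\Id_A(x,y) \ar@{=}[r] \ar@{.>}[ur]^{j} & \Gamma.A.A.\Id_A(x,y) \rlap{.}
}
\]
Here $r$ is left by (P) and $\chi_C$ is right, so a filler $j$ exists by Lemma~\ref{lem:wfs}.
\end{proof}

\begin{theorem}[Gambino--Larrea] \label{thm:main}
For a type-theoretic awfs, the comprehension category $\Rmaps \to \catC^{\to}$ has pseudo-stable choices of $\Sigma$-, $\Pi$- and $\Id$-types, and its right adjoint splitting has strictly stable ones.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:sigma}, \ref{prop:pi} and~\ref{prop:id} give the first claim, and Proposition~\ref{prop:split} then gives the second.
\end{proof}

\begin{remark} \label{rem:cartesian}
Properties (F) and (P) concern only Cartesian right arrows. So the theorem still holds if the lifts in Definition~\ref{def:tt} are defined only on Cartesian morphisms in the variable $f \in \Rmaps$.
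\end{remark}

\section{The Frobenius structure for uniform fibrations} \label{sec:frob}

We turn to the examples. Let $\catE$ be a Grothendieck topos with an interval $I$ having disjoint endpoints $0,1$ and connections. Of the connections we use only one map $c \co I \times I \to I$ and the equations
\[
c(0,t) = 0, \qquad c(1,t) = t.
\]
We describe maps and subobjects in the internal language of $\catE$. For $f \co X \to Y$, let
\[
Pf = \{\, p \in X^I \mid f \circ p \text{ is constant} \,\},
\]
let $r_f(x)$ be the constant path at $x$, and let $\rho_f(p) = (p(0),p(1))$.

Fix a class $\Em$ of monomorphisms. A formula $\varphi$ on an object $U$ is \emph{cofibrant} if the subobject of $U$ that it defines is in $\Em$. Since pushout-products of monomorphisms are unions, the conditions of~\cite[Section~5]{GL} read as follows, with $k \in \{0,1\}$ and $t \in I$.
\begin{itemize}
\item[(M2)] The false formula is cofibrant on every object.
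\item[(M3)] Cofibrant formulas are closed under substitution.
\item[(M4)] If $\varphi$ is cofibrant, so is $t = k \vee \varphi$.
\item[(M5)] If $\varphi$ is cofibrant, so is $t = 0 \vee t = 1 \vee \varphi$.
\item[(M6)] Every map $r_f$ is in $\Em$.
\end{itemize}
We assume from now on that $(\catE,I,\Em)$ is a \emph{suitable topos}, which means that (M2)--(M4) hold.

\begin{definition}
A \emph{box} for $f \co X \to Y$, with parameters in $U$, consists of an endpoint $k$, a cofibrant formula $\varphi$ on $U$, a map $\gamma \co I \times U \to Y$, and a lift $x$ of $\gamma$ through $f$ defined on the subobject $t = k \vee \varphi$. A \emph{uniform fibration} is a map $f$ with an operation, commuting with substitution along maps $U' \to U$, that extends each such $x$ to a lift of $\gamma$ on all of $I \times U$. Suppressing parameters, we write this lift as
\[
\fl^f_{t=k}\big(\gamma(t) \,;\ t = k \vee \varphi \mapsto x(t)\big).
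\]
A box is \emph{constant} at $x_0 \co U \to X$ if $\gamma(t) = f(x_0)$ and $x(t) = x_0$ wherever defined. A uniform fibration is \emph{normal} if every box constant at $x_0$ has the constant filler $x_0$. Morphisms are squares that preserve fillers.
\end{definition}

Let $\Fib$ be either the category of uniform fibrations or that of normal ones, and call its objects \emph{fibrations}. The associated awfs comes from Garner's small object argument~\cite[Theorem~4.4]{Garner}. For a small category $\mathcal{J}$ over $\catE^{\to}$, this provides an awfs $(L,R)$ and a lift of $\mathcal{J}$ to $L$-coalgebras, such that canonical fillers identify the category of algebras for the monad $R$ with the category of maps equipped with natural fillers against $\mathcal{J}$.

Here $\mathcal{J}$ consists of the inclusions of $t = k \vee \varphi$ into $I \times U$, for $U$ in a small dense subcategory, and the substitutions between them. In the normal case one adds the projections from these inclusions to the identities $1_U$. Every object is the canonical colimit of objects of the subcategory, and colimits in $\catE$ are stable under pullback, so such fillers extend uniquely to arbitrary $U$. Hence $\Fib$ is the category of $R$-algebras. As $R$-algebras are $R$-maps, and $R$-maps also have canonical fillers against $\mathcal{J}$, we obtain functors over $\catE^{\to}$ in both directions:
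\begin{equation} \label{equ:both}
\Fib \rightleftarrows \Rmaps.
\end{equation}

\begin{lemma} \label{lem:criterion}
An arrow $m$ of $\catE^{\catD}$ is right if and only if it lifts to $\Fib$. It is left if the squares $m_d \to g$, with $g$ a fibration, have fillers natural in $d$ and $g$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{equ:both}. Given this, fillers as in the second claim solve every lifting problem of $m$ against a right arrow, so Lemma~\ref{lem:wfs} applies.
\end{proof}

For $f \co X \to Y$, let $Z^f$ be the object of pairs $(y,z)$ with $y \in Y$ and $z \co X_y \to Z$, where $X_y$ is the fibre of $f$. A map $g \co Z \to W$ induces $g^f \co Z^f \to W^f$ over $Y$.

\begin{lemma} \label{lem:exp}
If $f$ and $g$ are fibrations, then so is $g^f$, functorially in $g$. If $(h,\ell) \co f' \to f$ is a morphism of fibrations, then precomposition with $h$ is a morphism of fibrations $\ell^*(g^f) \to g^{f'}$, where the pullback $\ell^*(g^f)$ inherits its fillers from $g^f$.
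\end{lemma}

\begin{proof}
A box for $g^f$ consists of $k$ and $\varphi$, a path $\gamma$ in $Y$, elements $w(t,x) \in W$ for $x \in X_{\gamma(t)}$, and elements $z(t,x)$ over $w(t,x)$ defined when $t = k \vee \varphi$. To extend $z$, we move $x$ to the face $t = k$, apply $z$ there, and move the result back.

Add $t \in I$ and $x \in X_{\gamma(t)}$ to the parameters. The formulas $t = k$ and $t = k \vee \varphi$ are cofibrant by (M2)--(M4). Define four paths in a new variable $v$:
\begin{align*}
\alpha(v) &= \fl^f_{v=1}\big(\gamma(c(v,t)) \,;\ v = 1 \mapsto x\big), \\
\beta(v) &= \fl^f_{v=0}\big(\gamma(c(v,k)) \,;\ v = 0 \vee t = k \mapsto \alpha(v)\big), \\
\omega(v) &= \fl^g_{v=1}\big(w(b(v)) \,;\ v = 1 \vee \varphi \mapsto z(b(v))\big), \\
\zeta(v) &= \fl^g_{v=0}\big(w(a(v)) \,;\ v = 0 \vee t = k \mapsto \omega(v),\ \ \varphi \mapsto z(a(v))\big),
\end{align*}
where $a(v) = (c(v,t),\alpha(v))$ and $b(v) = (c(v,k),\beta(v))$. When $v = 0 \vee t = k$ we have $c(v,t) = c(v,k)$, and hence $a(v) = b(v)$. This makes the second and fourth boxes well defined. The third is well defined because $c(1,k) = k$.

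Put $\bar z(t,x) = \zeta(1)$. Since $a(1) = (t,x)$, this lies over $w(t,x)$, and equals $z(t,x)$ when $\varphi$ holds. When $t = k$, it equals $\omega(1) = z(b(1)) = z(a(1)) = z(t,x)$. So $\bar z$ is a filler. It commutes with substitution and with morphisms in $g$, because the four fillers do.

If $f$ and $g$ are normal and the given box is constant at $z_0$, then the four boxes are in turn constant at $x$, $x$, $z_0(x)$ and $z_0(x)$. So $g^f$ is normal.

Finally, take a box for $\ell^*(g^f)$. Compare the paths above at $(t,hx')$ with the paths $\alpha',\beta',\omega',\zeta'$ at $(t,x')$ for its image in $g^{f'}$. Since $h$ preserves fillers, $h\alpha' = \alpha$ and $h\beta' = \beta$. The remaining boxes then coincide, so $\omega' = \omega$ and $\zeta' = \zeta$.
\end{proof}

\begin{proposition} \label{prop:frob}
The awfs's of uniform fibrations and of normal uniform fibrations have functorial Frobenius structures.
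\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:criterion} to $f^*i$, with $\catD = \Rmaps \times_{\catE} \Lmaps$, viewing $f$ as a fibration by~\eqref{equ:both}. A square $f^*i \to g$ transposes to a square $i \to g^f$. Take its canonical filler $n$ and transpose back. The result is natural in $g$ by Lemma~\ref{lem:exp}.

Consider an arrow of $\catD$, given by $(h,\ell) \co f' \to f$ and a morphism $i' \to i$ over $\ell$. The composite $i' \to i \to g^f$ induces a square $i' \to \ell^*(g^f)$, whose canonical filler is $\ell^* n$ by naturality of~\eqref{equ:filler}. Composing this square with $\ell^*(g^f) \to g^{f'}$ gives the transpose of the restricted problem $(f')^*i' \to f^*i \to g$. By Lemma~\ref{lem:exp}, the filler for the restricted problem is therefore the original filler precomposed with $h$, as required.
\end{proof}

\section{Path objects for uniform fibrations} \label{sec:paths}

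In this section we also assume (M5). The factorisation $(r_f,\rho_f)$ is functorial in $f$. It is stable, since an element of $P(\ell^*f)$ is a point $y'$ together with a path in $X_{\ell(y')}$.

\begin{lemma} \label{lem:rho}
If $f$ is a fibration, then so is $\rho_f$, functorially in $f$.
\end{lemma}

\begin{proof}
A box for $\rho_f$ consists of $k$ and $\varphi$, a path $(x_0(t),x_1(t))$ in $X \times_Y X$, and elements $p(t) \in Pf$ over it defined when $t = k \vee \varphi$. With $v \in I$ as a further parameter, (M5) lets us put
\[
\bar p(t)(v) = \fl^f_{t=k}\big(f x_0(t) \,;\ t = k \vee \varphi \mapsto p(t)(v),\ \ v = 0 \mapsto x_0(t),\ \ v = 1 \mapsto x_1(t)\big).
\]
This is a filler, and it commutes with substitution and with morphisms in $f$. If the given box is constant, so is the displayed one, and hence normality is preserved.
\end{proof}

For $p \in Pf$, write $p_v$ for the path $t \mapsto p(c(v,t))$. Then $p_0 = r_f(p(0))$ and $p_1 = p$. If $p$ is constant, then $p_v = p$ for all $v$.

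\begin{proposition} \label{prop:normal}
The awfs of normal uniform fibrations has a stable functorial choice of path objects.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:criterion} and~\ref{lem:rho}, it remains to fill the squares $(a,b) \co r_f \to g$ naturally in $f$ and in the fibration $g$. Let $j(p)$ be the value at $v = 1$ of
\[
\fl^g_{v=0}\big(b(p_v) \,;\ v = 0 \mapsto a(p(0))\big).
\]
This is natural in both variables and lies over $b(p)$. For $p = r_f(x)$ the box is constant at $a(x)$, so $j \circ r_f = a$ by normality.
\end{proof}

Without normality, we impose the last equation by means of a cofibrant formula. The following lemma is a variant of an observation of Swan~\cite{SwanSep}. We write $\Omega$ for the subobject classifier.

\begin{lemma} \label{lem:all}
If \textup{(M6)} holds, then every formula is cofibrant.
\end{lemma}

\begin{proof}
The path $t \mapsto (t = 0 \vee \varphi)$ in $\Omega$ goes from $\top$ to $\varphi$, and is constant exactly when $\varphi$ holds. So the subobject defined by $\varphi$ is a pullback of $r_{\Omega \to 1}$.
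\end{proof}

\begin{proposition} \label{prop:uniform}
If \textup{(M6)} holds, then the awfs of uniform fibrations has a stable functorial choice of path objects.
\end{proposition}

\begin{proof}
Define
\[
P^+f = \{\, (p,\psi) \in Pf \times \Omega \mid \psi \text{ implies that } p \text{ is constant} \,\},
\]
with $r^+_f(x) = (r_f(x),\top)$ and $\rho^+_f(p,\psi) = \rho_f(p)$. Squares $f' \to f$ act on $p$ and leave $\psi$ unchanged. This factorisation is stable for the same reason as before.

Given a box $(p(t),\psi(t))$ for $\rho^+_f$, take $\bar p$ from Lemma~\ref{lem:rho} and put
\begin{equation} \label{equ:psi}
\bar\psi(t) = \big( (t = k \vee \varphi) \text{ and } \psi(t) \big).
\end{equation}
In other words, we regard a subobject of the domain of the box as a subobject of $I \times U$. When $\bar\psi(t)$ holds, $\bar p(t) = p(t)$ is constant. So $(\bar p,\bar\psi)$ is a filler, and $\rho^+_f$ is a fibration, functorially in $f$.

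Given a square $(a,b) \co r^+_f \to g$ with $g$ a fibration, let $j(p,\psi)$ be the value at $v = 1$ of
\begin{equation} \label{equ:j}
\fl^g_{v=0}\big(b(p_v,\ v = 0 \vee \psi) \,;\ v = 0 \vee \psi \mapsto a(p(0))\big).
\end{equation}
This is a box, because $\psi$ is cofibrant by Lemma~\ref{lem:all} and the argument of $b$ equals $r^+_f(p(0))$ when $v = 0 \vee \psi$. At $v = 1$ that argument is $(p,\psi)$, so $g \circ j = b$. Taking $\psi = \top$ gives $j \circ r^+_f = a$. The formula is natural in $g$, and it is natural in $f$ since squares $f' \to f$ leave $\psi$ unchanged. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{theorem} \label{thm:examples}
In a suitable topos satisfying \textup{(M5)}, the awfs of normal uniform fibrations is type-theoretic. If \textup{(M6)} also holds, then so is the awfs of uniform fibrations.
\end{theorem}

\begin{proof}
All pushforwards exist in a topos. The remaining structure is supplied by Propositions~\ref{prop:frob}, \ref{prop:normal} and~\ref{prop:uniform}.
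\end{proof}

\begin{remark} \label{rem:correction}
For uniform fibrations, \cite[Proposition~5.8]{GL} uses $Pf$ where we use $P^+f$. This works for Cartesian morphisms: use~\eqref{equ:j} with base $b(p_v)$ and with $\psi$ the formula `$p$ is constant'. By Remark~\ref{rem:cartesian}, the models constructed there are unaffected. However, under (M6) the functor $r$ has no lift $\Rmaps \to \Lmaps$ unless $\catE$ is trivial.

To see this, note that~\eqref{equ:psi} makes both $f \co \Omega \to 1$ and the projection $q \co P^+f \to Pf$ into uniform fibrations, and makes $(p,\psi) \mapsto \psi$ a morphism $q \to f$. Suppose that $r$ lifts, and consider the square $r_f \to f$ whose top map is constantly $\top$. It factors through $(r^+_f,1) \co r_f \to q$, so its canonical filler $Pf \to \Omega$ is true only on constant paths. It also factors through the morphism of $L$-maps $r_f \to 1_1$ induced by $f \to 1_1$, so that filler is constantly $\top$. Hence the path $t \mapsto (t = 0)$ in $\Omega$ is constant, and $\catE$ is trivial.
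\end{remark}

\end{document}
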